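# Stationary Markov Equilibrium in a Saving Game with General Discounting

Claude

*Autonomous unpublished manuscript*

**Abstract.** A saver with non-geometric discount weights is a sequence of selves who disagree about the future. Pure stationary Markov equilibria of this game have been known to exist when the weights are special or when the technology has atomless noise. This paper settles the deterministic question. In general the answer is negative: equilibrium can fail to exist with additive utility and only two descendants. Under diminishing impatience the answer is positive. This covers hyperbolic discounting and mixtures of exponentials, with deterministic technology or with shocks that have atoms. The existence proof adapts the value functions of Streufert (2023), which record the utilities of bystanders as well as players. Here the bystanders are the earlier selves.

## 1. Introduction

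### 1.1. Earlier selves as bystanders

This paper determines whether a deterministic saving game must have a pure stationary Markov equilibrium. In such a game, each of a sequence of selves (or generations) divides cash between consumption and saving. Each values the ensuing consumption stream by $\sum_{t\ge0}d_t\,u(c_t)$. The model goes back to Strotz (1955) and Phelps and Pollak (1968). As far as I know, existence has remained open for general weights $d_t$, and even for hyperbolic weights.

The difficulty comes from ties. A self's saving can jump at a cash level where that self is indifferent between two plans. Earlier selves weigh the two plans differently, so their objectives jump there too. Best responses may then fail to exist, and limits of approximate equilibria may fail to be equilibria.

The method used here comes from Streufert (2023). That paper cuts a game into pieces at the roots of its subgames. It attaches to each root a profile of values, which includes the values of *bystanders*, who have no further moves. It then checks the profile one piece at a time, and uses convergence assumptions to identify the profile with true utility.

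In a saving game a piece is one period, and every earlier self is a bystander. So the value function below has infinitely many coordinates, one for each earlier self. The new step is a system of linear inequalities among these coordinates which the one-period recursion preserves.

### 1.2. Two theorems

Theorem 5.2 assumes *diminishing impatience*: the ratios $d_{t+1}/d_t$ never fall, and they rise at the first step. It concludes that a pure stationary Markov equilibrium exists. The technology may be deterministic and need not be concave. Shocks, if present, may be persistent and may have atoms. The state space and the utility function may be unbounded.

Theorem 5.4 shows that some such assumption is needed. It exhibits deterministic games with no pure stationary Markov equilibrium. The weights can be taken to be the first three terms of a hyperbolic or quasi-hyperbolic sequence.

### 1.3. Relation to dynamic programming

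With geometric weights, all the (normalized) coordinates of the value function coincide, and the Bellman operator is a contraction when utility is bounded. With quasi-hyperbolic weights, all the bystanders still share one coordinate. With general weights, no such reduction is available.

Three terms are borrowed from Streufert (2023). A value function is *admissible* if it respects certain bounds, *persistent* if it obeys the one-period recursion, and *authentic* if it equals true utility. Proposition 4.2 shows that the first two properties imply the third, in parallel with his first theorem. It is proved afresh, because his games have no chance moves. His results characterize a given equilibrium, and do not address existence.

### 1.4. Relation to the existence literature

Equilibria in history-dependent strategies exist quite generally (Goldman 1980, Harris 1985). Markov equilibria are more delicate. Peleg and Yaari (1973) give a finite-horizon example, with changing tastes, that has none.

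For the stationary deterministic model, existence is known when each self cares about only one descendant (Leininger 1986, Bernheim and Ray 1987). It is also known for quasi-hyperbolic weights (Cao and Werning 2018; Balbus, Reffett, and Woźny 2022).

Results for more general weights rely on atomless noise, which smooths away the jumps (Bernheim and Ray 1989; Balbus, Jaśkiewicz, and Nowak 2015; Balbus, Reffett, and Woźny 2022). Harris and Laibson (2001) also use noise, in the quasi-hyperbolic case. Jaśkiewicz and Nowak (2018) survey the area.

Two ingredients below are taken from this literature. One is the monotonicity of saving (Lemma A.1). The other is the use of a fixed-point theorem on weakly convergent monotone functions. I believe that the inequalities (7) and (8), and both theorems, are new.

### 1.5. Organization

Section 2 gives informal examples. Sections 3 and 4 define the game and its value functions. Section 5 states the theorems. Appendices A, B, and C contain the proofs.

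## 2. Examples

This section is informal. Nothing in the later sections depends on it.

### 2.1. A project and two descendants

Let the weights be $1,\ 0.7,\ 0.6,\ 0,\ 0,\dots$, and let utility be nearly linear. Saving less than $1$ yields almost nothing. By saving slightly more than $1$, a self can leave the next self any amount up to $1.6$. Call a self an *investor* if it saves more than $1$, and a *quitter* otherwise. Measure payoffs relative to consuming everything.

Four observations are inconsistent with equilibrium.

1. Someone invests. Otherwise, leaving $1.6$ to a quitter would gain $-1+0.7(1.6)>0$.
2. Three selves never invest in a row. The first would gain at most $-1+1.3(0.6)<0$.
3. So some investor with cash $p$ leaves cash $q$ to a quitter. This is worthwhile only if $q\ge1/0.7$.
4. Richer selves save more, so $p>q$. The quitter could therefore invest, leave $p$, and gain at least $-1+0.7(q-1)+0.6q>0.15$.

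In brief, each self would like the project to last a little longer, but no self wants it to last forever.

### 2.2. The same project with all descendants

Now continue the weights as $d_t=0.7(6/7)^{t-1}$ for all $t\ge1$. Observation 2 no longer holds, because a project that lasts forever gains $-1+4.9(0.6)>0$. These weights have diminishing impatience, so Theorem 5.2 provides an equilibrium.

### 2.3. Intuition for the existence theorem

Under diminishing impatience, a more distant bystander is more patient about what happens next. This leads to two facts.

First, every bystander values extra saving at least as much as the current self does. So if ties are broken toward higher saving, then they are broken in favor of all the bystanders at once. This makes every self's objective upper semicontinuous.

Second, a change in saving which hardly affects the saver's continuation value hardly affects anyone else's. So a self who nearly optimizes also nearly determines the value of every bystander. This makes the one-period recursion continuous.

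## 3. Definitions for Saving Games

### 3.1. Primitives

A *saving game* consists of the following.

- **Shocks.** There are a countable set $Z$, a measurable space $\Omega$, a measurable map $\zeta:\Omega\to Z$, and a probability $P_z$ on $\Omega$ for each $z\in Z$.
- **Technology.** The function $f:[0,\infty)\times\Omega\to[0,\infty)$ is measurable in $\omega$, and is continuous and strictly increasing in its first argument.
- **Utility.** The function $u:[0,\infty)\to[-\infty,\infty)$ is continuous. It is finite, strictly increasing, and strictly concave on $(0,\infty)$. Let $M=\{m\ge0 : u(m)>-\infty\}$, and assume $f(0,\omega)\in M$ for all $\omega$.
- **Weights.** These are numbers $d_0=1$ and $d_t\ge0$ for $t\ge1$.

A self in state $(m,z)\in M\times Z$ saves some $y\in[0,m]$ and consumes $m-y$. Then $\omega$ is drawn from $P_z$, and the next self's state is $(f(y,\omega),\zeta(\omega))$. The game is *deterministic* if $Z$ and $\Omega$ are singletons. In that case $z$ and $\omega$ are suppressed.

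### 3.2. Convergence

Fix a saving level $y\ge0$ and a shock $z_0=z$. For $t\ge1$, draw $\omega_t$ from $P_{z_{t-1}}$ and let $z_t=\zeta(\omega_t)$. Write $E$ for the resulting expectation. Define
$$\underline m_t=f(0,\omega_t),\qquad \overline m_1=f(y,\omega_1),\qquad \overline m_{t+1}=f(\overline m_t,\omega_{t+1}).$$
These are the least and greatest possible cash levels at date $t$. The game is *convergent* if, for all $(y,z)$,
$$E\sum_{t\ge1}d_t\big(|u(\underline m_t)|+|u(\overline m_t)|\big)<\infty. \tag{1}$$

For example, (1) holds if the weights are summable and $u$ is bounded. It also holds if the weights are summable, $f$ is bounded, and $u(f(0,\cdot))$ is bounded below. All games below are convergent.

### 3.3. Markov equilibria

A *policy* is a function $s$ on $M\times Z$, Borel in $m$, with $0\le s(m,z)\le m$. Starting from $y_0=y$ and $z_0=z$, it generates
$$m_t=f(y_{t-1},\omega_t),\qquad y_t=s(m_t,z_t),\qquad c_t=m_t-y_t .$$
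Let $C^s(y,z)=E\sum_{t\ge1}d_t\,u(c_t)$, with $0\cdot(-\infty)=0$. Since $c_t\le m_t\le\overline m_t$, condition (1) makes this well defined in $[-\infty,\infty)$.

**Definition 3.1.** A *(pure stationary Markov) equilibrium* is a policy $s$ such that $C^s$ is finite and, for all $(m,z)$,
$$s(m,z)\in\operatorname*{argmax}_{y\in[0,m]}\ u(m-y)+C^s(y,z).$$

Each self moves only once. So an equilibrium in this sense is subgame perfect.

## 4. Value Functions

In this section, the weights are positive and nonincreasing.

### 4.1. Bystander weights and bounds

For $j\ge0$, let $\rho_j=d_{j+1}/d_j$. For $j\ge1$ and $t\ge1$, let $e_{j,t}=d_{j+t-1}/d_j$. Thus $(e_{j,t})_{t\ge1}$ lists the normalized weights of the self who moved $j$ periods before date $1$. Note that
$$e_{j,1}=1,\qquad e_{j,t+1}=\rho_j\,e_{j+1,t},\qquad e_{j,t}\le d_t/d_j. \tag{2}$$

For $j\ge1$ and $k\ge0$, define
$$L_j(z)=E\sum_{t\ge1}e_{j,t}\,u(\underline m_t),\qquad H_j(y,z)=E\sum_{t\ge1}e_{j,t}\,u(\overline m_t),$$
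$$G_{j,k}(y,z)=E\sum_{t>k}e_{j,t}\big(u(\overline m_t)-u(\underline m_t)\big).$$
These are finite by (1) and (2).

### 4.2. Four properties

A *value function* is a sequence $v=(v_j)_{j\ge1}$ of real functions on $[0,\infty)\times Z$, each Borel in its first argument. The coordinate $v_1$ belongs to the self who has just saved. The others belong to the bystanders.

**Definition 4.1.** Let $v$ be a value function and $s$ a policy.

(a) $v$ is *admissible* if $L_j(z)\le v_j(y,z)\le H_j(y,z)$ for all $j,y,z$.

(b) $v$ is *persistent for $s$* if, for all $j,y,z$,
$$v_j(y,z)=E\big[u(c_1)+\rho_j\,v_{j+1}(y_1,z_1)\big].$$

(c) $v$ is *authentic for $s$* if $v_j(y,z)=E\sum_{t\ge1}e_{j,t}\,u(c_t)$ for all $j,y,z$.

(d) $s$ is *piecewise optimal for $v$* if each $s(m,z)$ maximizes $u(m-y)+\rho_0v_1(y,z)$ over $y\in[0,m]$.

**Proposition 4.2.** *Suppose $v$ is admissible and is persistent for $s$. Then $v$ is authentic for $s$. If, in addition, $s$ is piecewise optimal for $v$, then $s$ is an equilibrium.* (Proof A.3.)

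## 5. Results

### 5.1. Existence

**Definition 5.1.** The weights have *diminishing impatience* if they are positive and
$$\rho_0<\rho_1\le\rho_2\le\cdots\le1. \tag{3}$$

This is log-convexity (Prelec 2004), strict at the first step. Three families satisfy it.

- Quasi-hyperbolic weights $d_t=\beta\delta^t$ for $t\ge1$, with $\beta,\delta\in(0,1)$.
- Generalized hyperbolic weights $d_t=(1+\alpha t)^{-\gamma}$, with $\alpha,\gamma>0$ (Loewenstein and Prelec 1992). These are summable when $\gamma>1$.
- Mixtures $d_t=\int\delta^t\,\nu(d\delta)$, with $\nu$ a nondegenerate probability on $(0,1)$. Here (3) follows from the Cauchy–Schwarz inequality. Such weights arise in collective decisions (Jackson and Yariv 2015).

**Theorem 5.2.** *Every convergent saving game with diminishing impatience has an equilibrium $s$. It can be chosen so that $s(\cdot,z)$ is nondecreasing and right-continuous for each $z$.* (Proof B.5.)

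### 5.2. Nonexistence

Fix $d_1$ and $d_2$ such that
$$0<d_1<1\qquad\text{and}\qquad d_1^2<d_2<\frac{d_1^2}{1-d_1}. \tag{4}$$
The last inequality allows us to fix a number $F$ such that
$$\frac1{d_1}<F<1+\frac1{d_1+d_2}. \tag{5}$$

**Definition 5.3.** Let $\varepsilon\in(0,1)$. An *$\varepsilon$-project game* is a deterministic saving game, with these $d_1$ and $d_2$, in which

(a) $f(0)=0$, $f(1)\le\varepsilon$, $f(1+\varepsilon)=F$, and $f\le F+\varepsilon$;

(b) $|u(c)-c|\le\varepsilon$ for all $c\in[0,F+1]$; and

(c) $\sum_{t\ge3}d_t\le\varepsilon$.

Such games exist for every $\varepsilon$, and they are convergent. For instance, take $u(c)=c+\varepsilon(1-e^{-c})$.

**Theorem 5.4.** *For all sufficiently small $\varepsilon$, no $\varepsilon$-project game has an equilibrium.* (Proof C.1.)

Condition (4) holds for the hyperbolic weights $(d_1,d_2)=(1/2,1/3)$. It also holds for $(d_1,d_2)=(\beta\delta,\beta\delta^2)$ whenever $\beta,\delta\in(0,1)$ and $\beta(1+\delta)>1$.

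The later weights may all be zero, or they may be positive and decreasing. In the second case, these examples satisfy every assumption of Theorem 5.2 except the inequalities $\rho_j\le\rho_{j+1}$ for $j\ge1$.

### 5.3. What is not proved

The two theorems do not classify all weight sequences. For example, neither covers a non-geometric log-convex sequence with $\rho_0=\rho_1$. The technology in Theorem 5.4 is not concave, and I do not know whether concavity restores existence for arbitrary weights. Finally, the assumption $f(0,\omega)\in M$ excludes the combination of $f(0)=0$ with $u(0)=-\infty$.

## Appendix A. Preliminaries

**Lemma A.1.** *Let $C:[0,\infty)\to\mathbb R$ be any function, and let $m<m'$ belong to $M$. Suppose $y$ maximizes $u(m-\cdot)+C$ over $[0,m]$, and $y'$ maximizes $u(m'-\cdot)+C$ over $[0,m']$. Then $y\le y'$. Consequently, at most countably many $m$ have more than one maximizer.*

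*Proof.* Suppose $y'<y$. Then both choices are feasible at both cash levels. Saving $0$ gives a finite payoff, so $u(m-y)$ is finite. Hence all four utilities below are finite. Adding the two optimality conditions gives
$$u(m'-y')-u(m'-y)\ \ge\ u(m-y')-u(m-y),$$
which contradicts strict concavity.

For the last statement, associate with each such $m$ an open interval whose endpoints are two of its maximizers. By the first statement, these intervals are pairwise disjoint. $\square$

**Lemma A.2.** *Suppose the weights are positive and nonincreasing.*

*(a) $H_j$ and $G_{j,k}$ are continuous and nondecreasing in $y$.*

*(b) $G_{j,k}\ge0$, $G_{j,0}=H_j-L_j$, and $G_{j,k}(y,z)\to0$ as $k\to\infty$.*

*(c) The following hold, with integrable integrands:*
$$\begin{aligned}
L_j(z)&=E\big[u(\underline m_1)+\rho_jL_{j+1}(z_1)\big],\\
H_j(y,z)&=E\big[u(\overline m_1)+\rho_jH_{j+1}(\overline m_1,z_1)\big],\\
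G_{j,k+1}(y,z)&=E\big[\rho_jG_{j+1,k}(\overline m_1,z_1)\big].
\end{aligned}$$

*Proof.* Each $\overline m_t$ is continuous and nondecreasing in $y$, and $\overline m_t\ge\underline m_t$. For $y\le y'$, the term $|u(\overline m_t)|$ is at most $|u(\underline m_t)|$ plus its own value at $y'$. So (a) and (b) follow from (1), (2), and dominated convergence. Part (c) follows from (2) by conditioning on $\omega_1$. $\square$

**Proof A.3 (for Proposition 4.2).** Fix $j,y,z$. For $n\ge0$, let
$$R_n=e_{j,n+1}\,v_{j+n}(y_n,z_n).$$

*Claim 1: Each $R_n$ is integrable, and $ER_n\to0$.* Take $n\ge1$. Since $y_n\le\overline m_n$, admissibility and Lemma A.2(a) give
$$e_{j,n+1}L_{j+n}(z_n)\ \le\ R_n\ \le\ e_{j,n+1}H_{j+n}(\overline m_n,z_n).$$
Note that $e_{j,n+1}\,e_{j+n,t}=e_{j,n+t}$. So the two bounds are the conditional expectations, given $\omega_1,\dots,\omega_n$, of
$$\sum_{t>n}e_{j,t}u(\underline m_t)\qquad\text{and}\qquad\sum_{t>n}e_{j,t}u(\overline m_t).$$
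By (1) and (2), these are integrable and their expectations tend to zero.

*Claim 2: $v$ is authentic.* Persistence, applied to the coordinate $j+n$, says that
$$R_n=E\big[e_{j,n+1}u(c_{n+1})+R_{n+1}\ \big|\ \omega_1,\dots,\omega_n\big].$$
The positive part of $u(c_{n+1})$ is integrable because $c_{n+1}\le\overline m_{n+1}$. So we may take expectations and sum, obtaining
$$v_j(y,z)=\sum_{t=1}^n e_{j,t}\,Eu(c_t)+ER_n .$$
Let $n\to\infty$ and use Claim 1. The sum and the expectation can be interchanged because $E\sum_te_{j,t}\max\{u(c_t),0\}<\infty$.

Finally, $\rho_0e_{1,t}=d_t$. So Claim 2 gives $C^s=\rho_0v_1$, which is finite. Piecewise optimality is then the condition in Definition 3.1. $\square$

## Appendix B. For Existence

Throughout this appendix, assume (1) and (3). Define
$$a_0=0,\qquad a_{k+1}=1+\frac{a_k}{\rho_1-\rho_0}. \tag{6}$$

Let $\mathcal V$ be the set of admissible value functions $v$ which are right-continuous in $y$ and satisfy the following. For all $z$ and all $y\le y'$, the increments $\Delta_j=v_j(y',z)-v_j(y,z)$ obey
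$$0\le\Delta_1\le\Delta_2\le\Delta_3\le\cdots, \tag{7}$$
$$\Delta_j\le a_k\Delta_1+G_{j,k}(y',z)\qquad\text{for all } j\ge1,\ k\ge0. \tag{8}$$
These inequalities formalize the two facts in Section 2.3. The set $\mathcal V$ is convex. It is nonempty because it contains $v_j(y,z)=L_j(z)$.

Take $v\in\mathcal V$. A nondecreasing right-continuous function is upper semicontinuous. So $u(m-y)+\rho_0v_1(y,z)$ has a largest maximizer over $y\in[0,m]$. Call it $s_v(m,z)$.

For $m\in M$ and $j\ge0$, let
$$w_j(m,z)=u\big(m-s_v(m,z)\big)+\rho_j\,v_{j+1}\big(s_v(m,z),z\big).$$
Thus $w_0$ is the maximized objective. It is finite because saving $0$ is feasible. Hence every $w_j$ is finite.

**Lemma B.1.** *Take $v\in\mathcal V$, fix $z$, and suppress $z$ from the notation.*

*(a) For all $j\ge0$ and $m\in M$,*
$$u(m)+\rho_jL_{j+1}\ \le\ w_j(m)\ \le\ u(m)+\rho_jH_{j+1}(m).$$

*(b) Take $m\le m'$ in $M$, and let $\delta_j=w_j(m')-w_j(m)$. Then $0\le\delta_0\le\delta_1\le\cdots$. Further, for all $j\ge1$ and $k\ge0$,*
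$$\delta_j\le a_{k+1}\delta_1+\rho_jG_{j+1,k}(m').$$

*(c) $s_v$ and each $w_j$ are nondecreasing and right-continuous.*

*Proof.* (a) Let $y=s_v(m)$. The upper bound follows from admissibility, Lemma A.2(a), and $0\le y\le m$. For the lower bound, optimality, (3), and (7) give
$$u(m)-u(m-y)\ \le\ \rho_0\big(v_1(y)-v_1(0)\big)\ \le\ \rho_j\big(v_{j+1}(y)-v_{j+1}(0)\big).$$
Thus $w_j(m)\ge u(m)+\rho_jv_{j+1}(0)\ge u(m)+\rho_jL_{j+1}$.

(b) Let $y=s_v(m)$ and $y'=s_v(m')$. Lemma A.1 gives $y\le y'$. Let $\Delta_j=v_j(y')-v_j(y)$ and $D=u(m'-y')-u(m-y)$. Then
$$\delta_j=D+\rho_j\Delta_{j+1}\qquad\text{for all }j\ge0.$$
Since $y$ is feasible at $m'$, we have $\delta_0\ge0$. By (3) and (7),
$$\delta_{j+1}-\delta_j=\rho_{j+1}\Delta_{j+2}-\rho_j\Delta_{j+1}\ \ge\ (\rho_{j+1}-\rho_j)\Delta_{j+1}\ \ge\ 0.$$
This proves the first statement.

The case $j=0$ of the last display, together with $\delta_0\ge0$, gives
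$$\Delta_1\le\frac{\delta_1}{\rho_1-\rho_0}.$$
Also $D=\delta_0-\rho_0\Delta_1\le\delta_1$. Therefore (8), $\rho_j\le1$, and $y'\le m'$ give
$$\delta_j\ \le\ \delta_1+\rho_j\big(a_k\Delta_1+G_{j+1,k}(y')\big)\ \le\ \Big(1+\frac{a_k}{\rho_1-\rho_0}\Big)\delta_1+\rho_jG_{j+1,k}(m').$$
By (6), this is the second statement.

(c) Monotonicity follows from Lemma A.1 and part (b). Let $m_n\downarrow m\in M$. Then $s_v(m_n)$ decreases to some $\bar y\in[s_v(m),m]$. Since $u$ is continuous and $v$ is right-continuous,
$$w_j(m_n)\to u(m-\bar y)+\rho_jv_{j+1}(\bar y)\qquad\text{for all }j\ge0.$$
For $j=0$ the limit is at least $w_0(m)$, so $\bar y$ is a maximizer at $m$. Since $s_v(m)$ is the largest maximizer, $\bar y=s_v(m)$. Hence $w_j(m_n)\to w_j(m)$. $\square$

Now define the operator $B$ on $\mathcal V$ by
$$(Bv)_j(y,z)=\int w_j\big(f(y,\omega),\zeta(\omega)\big)\,P_z(d\omega)\qquad(j\ge1).$$
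The integrand is measurable by Lemma B.1(c). By Lemma B.1(a), it lies between
$$u(\underline m_1)+\rho_jL_{j+1}(z_1)\qquad\text{and}\qquad u(\overline m_1)+\rho_jH_{j+1}(\overline m_1,z_1). \tag{9}$$
These bounds are integrable by Lemma A.2(c). They do not depend on $v$, and they are nondecreasing in $y$.

**Lemma B.2.** *$B$ maps $\mathcal V$ into $\mathcal V$.*

*Proof.* Admissibility follows by integrating (9) and using Lemma A.2(c). Right-continuity follows from Lemma B.1(c), the continuity and monotonicity of $f$, and dominated convergence.

Now take $y\le y'$. Apply Lemma B.1(b) with $m=f(y,\omega)$, with $m'=f(y',\omega)$, and with shock $\zeta(\omega)$. Integrating its first statement gives (7). Integrating its second statement, and using Lemma A.2(c), gives (8) for every $k\ge1$. For $k=0$, (8) follows from admissibility and $G_{j,0}=H_j-L_j$. $\square$

Regard $\mathcal V$ as a subset of the countable product of the spaces $L^1([0,N])$, indexed by $j\ge1$, $z\in Z$, and integers $N\ge1$. This product is locally convex and metrizable. The embedding is injective, because right-continuous functions which agree almost everywhere are equal.

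**Lemma B.3.** *(a) For $v^n,v\in\mathcal V$, we have $v^n\to v$ if and only if, for all $j$ and $z$, $v^n_j(y,z)\to v_j(y,z)$ at every continuity point $y>0$ of $v_j(\cdot,z)$.*

*(b) $\mathcal V$ is compact.*

*Proof.* (a) A monotone function has countably many discontinuities, and admissibility gives uniform bounds on $[0,N]$. So the "if" direction follows from dominated convergence.

Conversely, $v^n_j(y,z)$ lies between the averages of $v^n_j(\cdot,z)$ over $[y-\eta,y]$ and $[y,y+\eta]$. Let $n\to\infty$ and then $\eta\downarrow0$.

(b) Take any sequence in $\mathcal V$. By diagonalization, a subsequence converges at every $(j,q,z)$ with $q\ge0$ rational. Call the limit $g_j(q,z)$, and let
$$v_j(y,z)=\inf\{g_j(q,z): q>y,\ q\text{ rational}\}.$$
Then $v_j(\cdot,z)$ is nondecreasing and right-continuous. By monotonicity, the subsequence converges to it at its positive continuity points.

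The function $g$ inherits admissibility, (7), and (8) at rational arguments. Let the arguments decrease to real limits. Since $H_j$ and $G_{j,k}$ are continuous, $v$ inherits the same properties. Hence $v\in\mathcal V$, and part (a) completes the proof. $\square$

**Lemma B.4.** *$B$ is continuous.*

*Proof.* Let $v^n\to v$ in $\mathcal V$. Let $w^n_j$ and $w_j$ be derived from $v^n$ and $v$.

For each $z$, let $X_z$ consist of the point $0$, the discontinuity points of $v_1(\cdot,z)$, and those $m\in M$ at which $u(m-\cdot)+\rho_0v_1(\cdot,z)$ has several maximizers. By Lemma A.1, $X_z$ is countable.

For Claims 1–3, fix $z$ and $m\in M\setminus X_z$, and suppress $z$. Write $y=s_v(m)$ and $y^n=s_{v^n}(m)$.

*Claim 1: $\liminf_n w^n_0(m)\ge w_0(m)$.* First suppose $y<m$. Take a continuity point $q\in(y,m)$ of $v_1$. Then
$$w^n_0(m)\ \ge\ u(m-q)+\rho_0v^n_1(q)\ \to\ u(m-q)+\rho_0v_1(q).$$
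Let $q\downarrow y$ and use right-continuity. If instead $y=m$, then $m$ is itself a positive continuity point of $v_1$, and we take $q=m$.

*Claim 2: $y^n\to y$ and $v^n_1(y^n)\to v_1(y)$.* Consider any subsequence along which $y^n$ converges, say to $\bar y$. For every continuity point $q>\bar y$ of $v_1$, monotonicity gives $\limsup v^n_1(y^n)\le v_1(q)$. Letting $q\downarrow\bar y$ gives $\limsup v^n_1(y^n)\le v_1(\bar y)$. So, along the subsequence,
$$\limsup w^n_0(m)\ \le\ u(m-\bar y)+\rho_0v_1(\bar y)\ \le\ w_0(m).$$
By Claim 1, equality holds throughout. Thus $\bar y$ is a maximizer, and $\bar y=y$ by uniqueness.

It follows that $y^n\to y$ and $w^n_0(m)\to w_0(m)$ along the whole sequence. Since $u(m-y^n)$ converges to the finite number $u(m-y)$, we obtain $v^n_1(y^n)\to v_1(y)$.

*Claim 3: $w^n_j(m)\to w_j(m)$ for all $j\ge1$.* By Claim 2, it suffices to show that $v^n_i(y^n)\to v_i(y)$ for each $i\ge2$.

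Take $k\ge0$ and a common continuity point $q>y$ of $v_1$ and $v_i$. For large $n$ we have $y^n<q$. So (7) and (8), applied to $v^n$, give
$$0\ \le\ v^n_i(q)-v^n_i(y^n)\ \le\ a_k\big(v^n_1(q)-v^n_1(y^n)\big)+G_{i,k}(q).$$
By Claim 2, every limit point $r$ of $v^n_i(y^n)$ satisfies
$$0\ \le\ v_i(q)-r\ \le\ a_k\big(v_1(q)-v_1(y)\big)+G_{i,k}(q).$$
Letting $q\downarrow y$ gives $0\le v_i(y)-r\le G_{i,k}(y)$. Letting $k\to\infty$ gives $r=v_i(y)$, by Lemma A.2(b).

*Claim 4: $Bv^n\to Bv$.* Fix $j$ and $z$. Consider the measurable set of pairs $(y,\omega)$ such that $f(y,\omega)\in X_{\zeta(\omega)}$. For each $\omega$, it contains only countably many $y$, because $f(\cdot,\omega)$ is injective.

By Fubini's theorem, for Lebesgue-almost every $y$, the corresponding set of $\omega$ is $P_z$-null. For such $y$, Claim 3 and the bounds (9) give
$$(Bv^n)_j(y,z)\to(Bv)_j(y,z)$$
by dominated convergence. These functions are uniformly bounded on each $[0,N]$, so they converge in $L^1([0,N])$. $\square$

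**Proof B.5 (for Theorem 5.2).** The Schauder–Tychonoff theorem states that a continuous self-map of a nonempty compact convex subset of a locally convex Hausdorff space has a fixed point (Aliprantis and Border 2006, Chapter 17). By Lemmas B.2–B.4, there is $v\in\mathcal V$ with $Bv=v$. The equality holds at every point, because both sides are right-continuous.

Let $s=s_v$. By Lemma B.1(c), $s$ is nondecreasing and right-continuous in $m$, so it is a policy. The equation $Bv=v$ says that $v$ is persistent for $s$. Further, $v$ is admissible, and $s$ is piecewise optimal for $v$ by construction. Hence $s$ is an equilibrium by Proposition 4.2. $\square$

## Appendix C. For Nonexistence

**Proof C.1 (for Theorem 5.4).** Suppose $s$ is an equilibrium of an $\varepsilon$-project game. Write $A\lesssim A'$ if $A\le A'+K\varepsilon$ for a constant $K$ which depends only on $d_1$, $d_2$, and $F$. Only finitely many such constants occur. So each contradiction below arises for all $\varepsilon$ below one common threshold.

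Consider only cash levels in $[0,F+\varepsilon]$. By Definition 5.3(a), play never leaves this interval.

Call $m$ an *investor* if $s(m)>1$, and a *quitter* otherwise. Let $S(m)=f(s(m))$ be the cash of $m$'s successor. By Lemma A.1, applied with $C=C^s$, both $s$ and $S$ are nondecreasing. In particular, every quitter is smaller than every investor.

Suppose a self with cash $m$ saves $y$, and all later selves follow $s$. Let $c_0,c_1,c_2$ be the first three consumptions. Define
$$\ell(m,y)=c_0+d_1c_1+d_2c_2\qquad\text{and}\qquad\ell(m)=\ell(m,s(m)).$$

*Claim 1: $\ell(m,y)\lesssim\ell(m)$ for all $y\in[0,m]$. In particular, $m\lesssim\ell(m)$.* By Definition 5.3(b) and (c), the self's true utility differs from $\ell(m,y)$ by at most a constant times $\varepsilon$. So the first statement follows from optimality. For the second, take $y=0$.

*Claim 2: If $m$ is a quitter, then $s(m)\lesssim0$ and $\ell(m)\lesssim m$.* The successor has cash at most $f(1)\le\varepsilon<1$. So it is a quitter too, and its own successor has cash at most $\varepsilon$. Hence $\ell(m)\lesssim m-s(m)$. Both statements follow from this and Claim 1.

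*Claim 3: $F$ is an investor.* Suppose not. For small $\varepsilon$, a self with cash $F$ can save $1+\varepsilon$. Its successor then has cash $F$, and consumes $F-s(F)$. By Claims 1 and 2,
$$F-1+d_1F\ \lesssim\ \ell(F,1+\varepsilon)\ \lesssim\ \ell(F)\ \lesssim\ F.$$
This contradicts $d_1F>1$, which holds by (5).

*Claim 4: $F$, $S(F)$, and $S(S(F))$ are not all investors.* If they were, each would save more than $1$ out of at most $F+\varepsilon$. Claim 1 would then give
$$F\ \lesssim\ \ell(F)\ \lesssim\ F-1+(d_1+d_2)(F-1).$$
This contradicts the second inequality in (5).

*Claim 5: There is an investor $p\le F$ such that $q=S(p)$ is a quitter.* If $S(F)$ is a quitter, take $p=F$. Otherwise take $p=S(F)$. Then $S(p)$ is a quitter by Claims 3 and 4. Since $S(F)$ is an investor, $S(p)<S(F)$. Monotonicity then gives $p<F$.

*Claim 6: $1/d_1\lesssim q$.* The investor $p$ saves more than $1$. The quitter $q$ leaves at most $\varepsilon$. So Claim 1 gives
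$$p\ \lesssim\ \ell(p)\ \lesssim\ p-1+d_1q.$$

*Claim 7: The quitter $q$ has a profitable deviation.* Since $d_1<1$, Claim 6 gives $q>1+\varepsilon$ for small $\varepsilon$. Also $q<p\le F=f(1+\varepsilon)$.

By continuity of $f$, there is $y\le1+\varepsilon$ with $f(y)=p$. This $y$ is feasible at $q$. Likewise $s(p)\le1+\varepsilon$, because $f(s(p))=q<F$.

If $q$ saves $y$, then the next two selves have cash $p$ and $q$. Thus
$$\ell(q,y)=(q-y)+d_1\big(p-s(p)\big)+d_2\big(q-s(q)\big).$$
Using Claim 6, then $p>q$ and Claim 2, we obtain
$$q+\Big(\frac{d_2}{d_1}-d_1\Big)\ \lesssim\ q-1-d_1+(d_1+d_2)q\ \lesssim\ \ell(q,y).$$
But Claims 1 and 2 give $\ell(q,y)\lesssim\ell(q)\lesssim q$. Since $d_2>d_1^2$ by (4), this is a contradiction for small $\varepsilon$. $\square$
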